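\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zr}{Z_{<r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\begin{document}
\title{Zero Sets and Cohomotopy:\\ the Exact Range and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Zr(f)$ be the family of zero sets of all maps at distance less than $r$ from a continuous map $f\colon X\to\R^n$. Franek and Kr\v c\'al proved that for polyhedra of dimension $m\le 2n-3$ this family is determined by $A=\{|f|\ge r\}$ and a cohomotopy class of $X/A$. We show that this holds, for arbitrary compact spaces, precisely when $m\le 2n-3$ or $n\in\{1,2,4,8\}$ (Theorem A).

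We then prove a converse. For $m\le 2n-3$, and for $n=2$ in all dimensions, we describe a subgroup of the cohomotopy group that is a complete invariant of $\Zr(f)$ (Theorem B). It gives an algorithm deciding whether $\Zr(f)=\Zr(g)$. For every $n\ge3$ no such algorithm exists in dimension $2n+4$, although for even $n$ the existence of a robust zero is always decidable (Theorem C).
\end{abstract}

\section{Introduction}
A system of equations $f(x)=0$ that comes from measurements or from an approximate model has many possible solution sets, one for each map compatible with the data. For a continuous map $f\colon X\to\R^n$ on a compact Hausdorff space and an error bound $r>0$, they form the family
$$\Zr(f):=\{g^{-1}(0)\mid g\colon X\to\R^n\text{ continuous},\ \|g-f\|<r\}.$$
Here $\|\cdot\|$ is the maximum over $X$ of a fixed norm $|\cdot|$ on $\R^n$. The properties common to all members of this family are called \emph{robust}.

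The most basic one is the existence of a solution. For piecewise linear $f$, one can decide whether $\emptyset\in\Zr(f)$ if $\dim X\le 2n-3$, if $n=1$, or if $n$ is even. For odd $n\ge 3$ one cannot in general \cite{nondec,Vok}.

Franek and Kr\v c\'al \cite{FK} went on to describe the whole family. Put $A:=\{x:|f(x)|\ge r\}$. Then $f$ induces a pointed map
$$f_{/A}\colon X/A\to \R^n/\{y:|y|\ge r\}\cong S^n .$$
Their main theorem \cite[Theorem A\,(2)]{FK} says that $A$ and the homotopy class $[f_{/A}]$ determine $\Zr(f)$, provided that $(X,A)$ can be triangulated and $\dim X\le 2n-3$. They showed by an example with $n=6$ that the bound cannot be raised in general. They also observed that different classes can give the same family. This leaves two questions.

\medskip
``In which dimensions does $[f_{/A}]$ determine the zero sets, and when exactly do two maps have the same zero sets?''
\medskip

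We answer the first question completely. We answer the second in the range of \cite{FK}, and show that slightly above this range it has no algorithmic answer.

\section{Statement of the results}
We write $\bar f:=f/|f|\colon A\to S^{n-1}$ and $B:=\{x:|f(x)|=r\}$. The family $Z_{\le r}(f)$ is defined like $\Zr(f)$, with $\|g-f\|\le r$. Dimension means covering dimension.

\heading{The exact range.}
\begin{maintheorem}\label{t:A}
For $n\ge1$ and $m\ge 0$ the following are equivalent.
\begin{enumerate}
\item[(1)] For every compact Hausdorff space $X$ with $\dim X\le m$ and every $f\colon X\to\R^n$, the family $\Zr(f)$ is determined by $A$ and $[f_{/A}]$.
\item[(2)] $m\le 2n-3$ or $n\in\{1,2,4,8\}$.
\end{enumerate}
For $n\in\{1,2,4,8\}$ the space $X$ may also be infinite-dimensional. The same statements hold for $Z_{\le r}(f)$ if $B$ is added to the data.
\end{maintheorem}

\heading{A complete invariant.}
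Now let $(X,A)$ be a finite simplicial pair and $m=\dim X$. Assume that $m\le 2n-3$ or $n=2$. Let $\pi^*$ denote stable cohomotopy if $n\ne2$, and integral cohomology if $n=2$. Put $G:=\pi^n(X,A)$, and let $\alpha_f\in G$ be the class of $f_{/A}$. For $n\neq 2$ the group $G$ is just $[X/A,S^n]$.

An open set $N\subseteq X\sm A$ is \emph{polyhedral} if $X\sm N$ is a subcomplex of a subdivision of $X$. We write $\pi^*_c(N):=\pi^*(X,X\sm N)$, and similarly $H^*_c(N)$. There are natural maps
$$\iota\colon\pi^n_c(N)\to G,\qquad h\colon \pi^n_c(N)\to H^n_c(N;\Z).$$
The second one is the Hurewicz map, and its kernel is finite. A \emph{test set} is a polyhedral open set disjoint from $A$ and from the skeleton $X^{(n-1)}$.

Call an $n$-simplex $\tau\not\subseteq A$ of $X$ \emph{isolated} if it is not a face of a larger simplex. The collapse $X\to\tau/\partial\tau$ then defines a class $[\tau]\in G$. For a test set $N$, let $T(N)\subseteq G$ be generated by $\iota(\ker h)$ and by the classes of the isolated simplices that meet $N$. A class $\lambda\in\pi^n_c(N)$ splits as $\lambda=\sum_j\lambda_j$ according to the connected components $N_j$ of $N$. We define
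$$S(N,\lambda):=T(N)+\sum_j\Z\,\iota(\lambda_j),\qquad
\langle\alpha\rangle:=\bigcap_{(N,\lambda):\ \iota(\lambda)=\alpha}S(N,\lambda).$$

\begin{maintheorem}\label{t:B}
Let $m\le 2n-3$ or $n=2$, and let $f,g\colon X\to\R^n$ have the same set $A$.
\begin{enumerate}
\item[(1)] $\Zr(f)\subseteq\Zr(g)$ if and only if $\alpha_g\in\langle\alpha_f\rangle$. Moreover, $\Zr(f)=\Zr(g)$ if and only if $\langle\alpha_f\rangle=\langle\alpha_g\rangle$.
\item[(2)] From $(X,A)$ and $n$ one can compute a finite list of test sets such that, for every $\alpha\in G$, it suffices to take $N$ from this list in the definition of $\langle\alpha\rangle$.
\end{enumerate}
\end{maintheorem}

Part of the converse survives in all dimensions. Let $o_f\in H^n(X,A;\Z)$ be the \emph{primary obstruction}, that is, the pullback of the generator of $H^n(S^n)$ by $f_{/A}$.

\begin{corollary}\label{c:primary}
Let $X$ be a compact triangulated manifold of any dimension $m>n\ge2$. Let $f$ and $g$ have the same set $A$, a subcomplex with connected complement. If $\Zr(f)\subseteq\Zr(g)$, then $o_g$ is an integer multiple of $o_f$. For $n=2$ the converse holds as well.
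\end{corollary}

\heading{Deciding equality.}
Let $\mathrm{EQ}(m,n)$ be the following problem. The input is a finite simplicial complex $X$ of dimension at most $m$, simplexwise linear maps $f,g\colon X\to\R^n$ with rational values at the vertices, and a rational $r>0$. The question is whether $\Zr(f)=\Zr(g)$.

\begin{maintheorem}\label{t:C}
\begin{enumerate}
\item[(1)] If $m\le 2n-3$ or $n\le2$, then $\mathrm{EQ}(m,n)$ is decidable for each of the norms $\ell_1,\ell_2,\ell_\infty$.
\item[(2)] For the $\ell_1$ norm, $\mathrm{EQ}(m,n)$ is undecidable if $n\ge3$ is odd and $m\ge 2n-2$, and also if $n\ge4$ is even and $m\ge 2n+4$.
\end{enumerate}
\end{maintheorem}

We add some remarks.
\begin{itemize}
\item With no bound on the dimension, equality is decidable if and only if $n\le 2$. For $n=4,8$, the class $[f_{/A}]$ thus always determines the family, but no algorithm tells whether two classes determine the same one.
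\item The odd case of (2) follows directly from known results \cite{ext-hard,nondec}. The even case is the new one. For $n\equiv2\pmod 4$ its proof needs only $m\ge 2n+2$.
\item Theorem C is not a full classification. For even $n\ge4$ it leaves open the range $2n-2\le m\le 2n+3$. We also claim no useful bound on the running time in (1).
\end{itemize}

\heading{Related work.}
The translation of perturbations into extension problems comes from \cite{nondec,FK}. The later work \cite{FKW} implements tests for the existence of a robust zero, and \cite{Manin} treats the decidability of extension problems for general targets. Equality of two families is a statement about the extension problems for all closed subsets of $X$ at once. We know of no earlier criterion or algorithm for it in the range $n\le m\le 2n-3$.

Formula (\ref{e:span}) below presents $\langle\alpha_f\rangle$ as an intersection of images over all zero sets. In this sense it is a cohomotopy analogue of the well groups of Edelsbrunner, Morozov and Patel \cite{EMP}, studied further in \cite{well}.

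Several classical ideas enter the proofs. Theorem A rests on the Hopf bundles and on Adams' theorem \cite{Adams}; the fact that an H-space is a retract of the loop space of its suspension goes back to James \cite{James}. Lemma~\ref{l:solenoid} is a form of Steenrod's computation of the homology of a solenoid \cite{Steenrod}. The use of finite homotopy groups to obtain finite models goes back to Brown \cite{Brown}. Quadratic equations were encoded in maps to even spheres by \v Cadek et al.\ \cite{ext-hard}.

\section{Illustrating examples}
\heading{Maps on a ball.}
Let $X=D^m$ and $A=\partial D^m$ with $n<m\le 2n-3$. Then $G$ is the stable stem $\pi^s_{m-n}$. Every nonempty test set $N$ contains a small open $m$-ball. The classes coming from this ball lie in $\ker h$ and map onto $G$, so $T(N)=G$. Hence $\langle\alpha\rangle=G$ for all $\alpha\neq0$, and the family $\Zr(f)$ records only whether $\alpha_f$ vanishes.

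\heading{Wild zero sets see the degree.}
For maps $D^n\to\R^n$, all nonzero degrees give the same family \cite[Section 3]{FK}. One extra variable changes this. Let $n\ge2$, $X=[0,1]\times D^n$, $r=1$, and $f_d(t,y)=|y|\,u_d(y/|y|)$, where $u_d\colon S^{n-1}\to S^{n-1}$ has degree $d$. By Corollary~\ref{c:primary}, $\Zr(f_d)=\Zr(f_e)$ forces $|d|=|e|$.

Polyhedra cannot detect this. By Lefschetz duality, a subpolyhedron of $X\sm A$ belongs to $\Zr(f_d)$, for $d\ne0$, exactly when it contains a path between the two ends of $X$. A member of $\Zr(f_2)\sm\Zr(f_1)$ is given by a solenoid joined to each end by two suitable arcs, as in Lemma~\ref{l:solenoid}. Such sets are therefore unavoidable in the proof of Theorem B.

\section{Proof of Theorem A}
We identify the unit ball of $|\cdot|$ radially with the disc $D^n$. We freely use Borsuk's homotopy extension theorem for maps from paracompact spaces to spheres.

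\begin{lemma}\label{l:criterion}
Let $Z$ be the zero set of a continuous function $d\colon X\to[0,\infty)$.
\begin{enumerate}
\item[(1)] $Z\in\Zr(f)$ if and only if $Z\cap A=\emptyset$ and $\bar f$ extends to $X\sm Z\to S^{n-1}$.
\item[(2)] $Z\in Z_{\le r}(f)$ if and only if $Z\cap A\subseteq B$ and $\bar f|_{A\sm Z}$ extends to $X\sm Z\to S^{n-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Lemma 4.1]{FK}, $\Zr(f)$ consists of the zero sets of the extensions $X\to\R^n$ of $f|_A$. Normalizing such an extension gives an extension of $\bar f$. Conversely, multiply an extension of $\bar f$ by a nonnegative function that has zero set $Z$ and equals $|f|$ on $A$.

Let $M=X\times\{0\}\cup A\times[0,1]$. By \cite[Lemma A.1]{FK}, $Z_{\le r}(f)$ consists of the zero sets of those maps $M\to\R^n$ that equal $f$ on $A\times\{1\}$ and vanish only within $\{|f|\le r\}\times\{0\}$. Such a map gives a map $X\sm Z\to S^{n-1}$ homotopic to $\bar f$ on $A\sm Z$, and hence an extension. Conversely, take an extension on $(X\sm Z)\times\{0\}$ and the map $(a,t)\mapsto\bar f(a)$ on the rest of $M\sm(Z\times\{0\})$. Multiplying by $(1-t)d+t|f|$ gives a map of the required kind.
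\end{proof}

Let $q\colon D^n\to S^n$ collapse the boundary to the base point.

\begin{lemma}\label{l:desuspend}
Let $U$ be paracompact Hausdorff, $C\subseteq U$ closed, and $F\colon(U,C)\to(D^n,S^{n-1})$. Assume that $n\in\{1,2,4,8\}$ or $\dim U\le 2n-3$. Then $F|_C$ extends to $U\to S^{n-1}$ if and only if $qF$ is null-homotopic relative to $C$.
\end{lemma}
\begin{proof}
The straight-line homotopy from $F$ to an extension gives a null-homotopy of $qF$. Conversely, let $H$ be a null-homotopy relative to $C$. It suffices to find a map $U\to S^{n-1}$ whose restriction to $C$ is homotopic to $F|_C$.

Let $n\in\{1,2,4,8\}$, and view $\R^n$ as a normed division algebra. The Hopf bundle $S^{2n-1}\to\R^n\cup\{\infty\}$, $(a,b)\mapsto ab^{-1}$, has the fibre $S^{n-1}\times\{0\}$ over the base point $\infty$. The map $y\mapsto(y,\sqrt{1-|y|^2})$ lifts $q$ and is the identity on $S^{n-1}$. Compose it with $F$, and lift $H$ starting from this composition. The lifted homotopy keeps $C$ in the fibre and ends with a map of $U$ into the fibre. This is the required map.

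Now let $\dim U\le 2n-3$, and fix $y_0\in S^{n-1}$. To $u\in U$ assign the loop formed by the $q$-image of the segment from $y_0$ to $F(u)$, followed by $H(u,\cdot)$. On $C$ this is $F$ followed by an embedding $S^{n-1}\to\Omega S^n$ that represents the suspension. We get a map $(U,C)\to(\Omega S^n,S^{n-1})$ into a pair of ANRs. Up to a homotopy of pairs, it factors through the nerve of an open cover \cite[Chapter I]{MS}, and the nerve can be chosen of dimension at most $2n-3$. By Freudenthal's theorem the target pair is $(2n-3)$-connected. So the map is homotopic, as a map of pairs, to a map into $S^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (2), and let $Z$ be as in Lemma~\ref{l:criterion}. The space $X\sm Z$ is a countable union of compact sets. So it is paracompact, and its dimension is at most $\dim X$. Apply Lemma~\ref{l:desuspend} to $(X\sm Z,A\sm Z)$ and $F=f/\max(r,|f|)$. The extensions in Lemma~\ref{l:criterion} exist exactly when the restriction of $f_{/A}$ to this pair is null-homotopic. This condition depends only on $[f_{/A}]$.

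Assume that (2) fails, so $m\ge 2n-2$ and $n\notin\{1,2,4,8\}$. The Whitehead square $w\in\pi_{2n-3}(S^{n-1})$ of the identity is nonzero by \cite{Adams}. Like every Whitehead product, it suspends to zero. On $X=D^{2n-2}$ take $r=1$, $f(x)=|x|w(x/|x|)$ and $g(x)=|x|y_0$. Both maps have $A=B=\partial X$, and both $f_{/A}$ and $g_{/A}$ are null-homotopic. By Lemma~\ref{l:criterion}, the empty set belongs to $\Zr(g)$ and $Z_{\le r}(g)$, but to neither $\Zr(f)$ nor $Z_{\le r}(f)$.
\end{proof}

\section{Proof of Theorem B}
Let $Y$ be a polyhedron, possibly noncompact, with $A\subseteq Y\subseteq X$. Then
\begin{equation}\label{e:ext}
\bar f\text{ extends over }Y\iff\alpha_f\text{ restricts to zero in }\pi^n(Y,A).
\end{equation}
For $n=2$ this holds because $S^1$ is a $K(\Z,1)$. Otherwise it follows from Lemma~\ref{l:desuspend} and Freudenthal's theorem.

For a closed set $Z\subseteq X\sm A$, let $G(Z)$ be the image of $\pi^n(X,X\sm Z)\to G$. By Lemma~\ref{l:criterion} and (\ref{e:ext}), $Z\in\Zr(f)$ if and only if $\alpha_f\in G(Z)$. So part (1) of the theorem follows from the formula
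\begin{equation}\label{e:span}
\langle\alpha_f\rangle=\bigcap_{Z\in\Zr(f)}G(Z).
\end{equation}
Its two inclusions are Propositions~\ref{p:upper} and~\ref{p:lower}.

\heading{From test sets to zero sets.}
We first construct a compact set that forces prescribed ratios between the multiplicities of the arcs entering it.

\begin{lemma}\label{l:solenoid}
Let $\sigma$ be an oriented $(n+1)$-simplex with interior $\sigma^\circ$, where $n\ge2$. Let $R$ be a nonempty finite set of interior points of its $n$-faces, and let $s\in\{\pm1\}^R$ have sum zero. There is a compact set $\Gamma\subseteq\sigma$ with the following properties.
\begin{enumerate}
\item[(1)] $\Gamma\cap\partial\sigma=R$, and near each point of $R$ the set $\Gamma$ is a segment.
\item[(2)] Evaluation on small $n$-discs transverse to these segments, oriented like $\partial\sigma$, is a map $H^n(\sigma^\circ,\sigma^\circ\sm\Gamma)\to\Z^R$ with image $\Z s$.
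\end{enumerate}
\end{lemma}
\begin{proof}
The solenoid $\varprojlim_j\R/2^j\Z$ contains the $2$-adic integers $\Z_2$. Fix $p_0\in R$. Choose $t_p\in\Z_2$ for $p\ne p_0$ so that these numbers together with $1$ are linearly independent over $\Q$. Define $t_{p_0}$ by $\sum_p s_pt_p=1$. The $t_p$ are distinct, and for $c\in\Z^R$ we have
\begin{equation}\label{e:padic}
\textstyle\sum_p c_pt_p\in\Z\iff c\in\Z s .
\end{equation}

Embed the solenoid in $\sigma^\circ$ in the usual way, as an intersection of nested solid tori in a $3$-dimensional subspace. Then $\Z_2$ is a Cantor set in a meridian disc, so its points are accessible from the complement of the solenoid. This complement is connected and has dimension at least three. Hence we can join each $t_p$ to $p$ through it by pairwise disjoint arcs that end with straight segments. Let $\Gamma$ be the union of the solenoid and these arcs.

The set $\Gamma$ is the inverse limit of graphs $\Gamma_j$. Here $\Gamma_j$ is the circle $\R/2^j\Z$ with an edge from each $p\in R$ to $t_p\bmod 2^j$. Alexander duality gives
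$$H_n(\sigma^\circ,\sigma^\circ\sm\Gamma)\cong\check H^1(\Gamma,R)=\varinjlim H^1(\Gamma_j,R).$$
Up to a common sign, the disc at $p$ corresponds to the coboundary of the indicator function of $p$. By the universal coefficient theorem, the image in (2) is therefore the image of the boundary map $\varprojlim H_1(\Gamma_j,R)\to\Z^R$.

A class in $H_1(\Gamma_j,R)$ is determined by its boundary $c$ and by the signed length $\ell\in\Z$ of its part in the circle. The pairs that occur are those with $\sum c_p=0$ and $\ell\equiv\sum c_pt_p\pmod{2^j}$. The bonding maps preserve $c$ and $\ell$. So the inverse limit consists of the pairs with $\sum c_p=0$ and $\ell=\sum c_pt_p$ in $\Z_2$. Now apply (\ref{e:padic}).
\end{proof}

A component of a test set that meets an isolated simplex is contained in it. The other components are connected in a stronger sense.

\begin{lemma}\label{l:connected}
Let $N$ be a connected test set that meets no isolated simplex. Let $K$ be a subdivision of $X$ in which $X\sm N$ is a full subcomplex. Then $N\sm K^{(n-1)}$ is connected. Every open $n$-simplex of $K$ in $N$ is a face of an $(n+1)$-simplex. Any two of them are joined by a chain of such $n$-simplices in which consecutive members are faces of a common $(n+1)$-simplex.
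\end{lemma}
\begin{proof}
A point of $N$ lies in the interior of a simplex $\tau$ of $X$ with $\dim\tau\ge n$. Every maximal simplex containing $\tau$ has dimension at least $n+1$. So the point has small neighbourhoods that are unions of convex sets of dimension at least $n+1$, all containing a common open piece of $\tau$. Removing $K^{(n-1)}$ leaves each of these convex sets connected, and does not remove the whole common piece. Thus the remainder is connected and dense in the neighbourhood. This proves the first two claims.

Apply the same argument to the open star of a vertex $v\in N$ of $K$. It shows that the simplices of dimension at least $n$ through $v$ form a connected poset. Inside one simplex, two $n$-faces through $v$ are joined by exchanging one vertex at a time. So all $n$-simplices through $v$ are joined by chains. By fullness, each simplex in $N$ has a vertex in $N$, and these vertices are connected by edges. Each such edge lies in an $n$-simplex, which proves the last claim.
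\end{proof}

\begin{proposition}\label{p:upper}
If $N$ is a test set and $\lambda\in\pi^n_c(N)$ satisfies $\iota(\lambda)=\alpha_f$, then $G(Z)\subseteq S(N,\lambda)$ for some $Z\in\Zr(f)$.
\end{proposition}
\begin{proof}
Let $K$ be a subdivision in which $L:=X\sm N$ is a full subcomplex. Orient its simplices, and represent $h(\lambda)$ by a simplicial cocycle $z$ of $(K,L)$. In the interior of each $n$-simplex $e\not\subseteq L$ choose a nonempty finite set $R_e$, with signs $s_p=\pm1$ whose sum is $z(e)$. Let $R=\bigcup R_e$.

Let $\sigma\not\subseteq L$ be an $(n+1)$-simplex that meets $R$. The signs $[\sigma:e]s_p$ of the points $p\in R_e$, $e\subset\sigma$, sum to $\delta z(\sigma)=0$. Let $\Gamma_\sigma$ be the set that Lemma~\ref{l:solenoid} provides for them. Put
$$\Gamma=R\cup\bigcup_\sigma\Gamma_\sigma,\qquad K'=L\cup K^{(n+1)},\qquad Y=K'\sm\Gamma .$$

We compute the kernel of $H^n(X,L)\to H^n(Y,L)$. Since $H^n(X,L)=H^n(K',L)$, this kernel is the image of $H^n(K',Y)$. A class in $H^n(K',Y)$ has a value $c_p$ on a small disc around $p$ in $e$, for each $p\in R_e$. Its image in $H^n(X,L)$ is represented by the cochain $e\mapsto\sum_{p\in R_e}c_p$.

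Cover $\Gamma$ by a small neighbourhood $V$ of $R$ in $K'$ and by the open $(n+1)$-simplices. Near $p$, the pair $(K',\Gamma)$ is the product of $(\R^n,0)$ with a cone on a finite set, so $H^n(V,V\sm\Gamma)=\Z^R$. The Mayer--Vietoris sequence and Lemma~\ref{l:solenoid} show that a vector $c\in\Z^R$ occurs if and only if $c_p/s_p$ is constant on $R\cap\sigma$ for each $\sigma$. By Lemma~\ref{l:connected}, this means that $c_p/s_p$ is constant on each component of $N$ outside the isolated simplices. So the kernel is generated by the classes $h(\lambda_j)$ and $h[e]$. Here $e$ runs through the $n$-simplices of $K$ that lie in $N$ and in an isolated simplex, and $[e]\in\pi^n_c(N)$ is the collapse onto $e/\partial e$. In particular, $h(\lambda)$ vanishes on $Y$.

Triangulate $Y$ with $L$ as a subcomplex, and let $Y'=L\cup Y^{(n)}$. The Hurewicz map of the pair $(Y',L)$ is bijective in degree $n$, so $\lambda$ vanishes on $Y'$. By (\ref{e:ext}), $\bar f$ extends over $Y'$. The set $Y'$ is closed in the open set $X\sm\Gamma$, and $S^{n-1}$ is an ANR. Hence $\bar f$ extends over an open set $U\supseteq Y'$. Then $Z:=X\sm U$ belongs to $\Zr(f)$.

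Every element of $G(Z)$ has the form $\iota(\mu)$, where $\mu\in\pi^n(X,L)$ vanishes on $U$, and so on $Y'$. The restriction $H^n(Y,L)\to H^n(Y',L)$ is injective, so $h(\mu)$ vanishes on $Y$. Thus $\mu$ is an integer combination of the $\lambda_j$ and the $[e]$, plus an element of $\ker h$. For $e\subseteq\tau$ we have $\iota[e]=\pm[\tau]$. Therefore $\iota(\mu)\in S(N,\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:primary}]
Repeat the last proof with $\pi^*=H^*$, the connected test set $N=X\sm(A\cup X^{(n-1)})$, and a lift $\lambda$ of $o_f$. The restriction on the dimension entered only through (\ref{e:ext}) for $Y'$. Now $Y'$ arises from $A$ by attaching cells of dimension at most $n$, so Hopf's extension theorem can be used instead. We obtain $Z\in\Zr(f)$ such that every class of $H^n(X,A)$ vanishing on $X\sm Z$ is a multiple of $o_f$. If $Z\in\Zr(g)$, then $o_g$ is such a class. The converse for $n=2$ is immediate from (\ref{e:ext}).
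\end{proof}

\heading{From zero sets to test sets.}
\begin{proposition}\label{p:lower}
If $Z\subseteq X\sm A$ is closed and $\alpha\in G(Z)$, then there are a test set $N$ and $\lambda\in\pi^n_c(N)$ with $\iota(\lambda)=\alpha$ and $S(N,\lambda)\subseteq G(Z)$.
\end{proposition}
\begin{proof}
Choose polyhedral open sets $V^i\subseteq X\sm A$ with $\overline{V^{i+1}}\subseteq V^i$ and $\bigcap V^i=Z$. By Milnor's exact sequence, $\pi^n(X,X\sm Z)$ maps onto $\varprojlim\pi^n_c(V^i)$. So $G(Z)$ is the image of this inverse limit in $G$.

Put $N^i=V^i\sm X^{(n-1)}$. For dimension reasons there are exact sequences
$$\pi^{n-1}_c(V^i\cap X^{(n-1)})\to\pi^n_c(N^i)\to\pi^n_c(V^i)\to0 .$$
The left group is generated by finitely many classes, one for each component of $V^i\cap(X^{(n-1)}\sm X^{(n-2)})$. The image of the corresponding group for $i'\ge i$ is generated by the classes of those components that meet $V^{i'}$. These images stabilize. Hence the kernels of $\pi^n_c(N^i)\to\pi^n_c(V^i)$ satisfy the Mittag-Leffler condition, and $\alpha$ is the image of a compatible sequence $\lambda^i\in\pi^n_c(N^i)$. We show that $(N^i,\lambda^i)$ works for large $i$, by checking the three kinds of generators of $S(N^i,\lambda^i)$.

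First, let $N^i_j$ be a component of $N^i$. The parts of the classes $\lambda^{i'}$, $i'\ge i$, that lie in $N^i_j$ form a compatible sequence. So $\iota(\lambda^i_j)\in G(Z)$.

Second, the groups $\ker h\subseteq\pi^n_c(N^i)$ are finite and form an inverse system. Their images in $G$ are eventually constant. By K\"onig's lemma, each element of the eventual image comes from a compatible sequence, and so lies in $G(Z)$.

Third, for large $i$ an isolated simplex $\tau$ meets $N^i$ only if the closed simplex contains a point $z\in Z$. Take a segment in the interior of $\tau$ that ends at $z$. For each $i'$, a terminal part of it lies in $N^{i'}$. Collapsing onto small $n$-balls around points of these terminal parts gives a compatible sequence with image $[\tau]$.
\end{proof}

This proves (\ref{e:span}) and part (1) of Theorem B.

Part (2) is easy for $n=2$, where $\ker h=0$. Given $(N,\lambda)$, let $N'$ be the complement of the union of $A$, $X^{(1)}$, and the isolated simplices that $N$ misses. If $\lambda'$ is the image of $\lambda$ in $\pi^2_c(N')$, then $S(N',\lambda')\subseteq S(N,\lambda)$. There are finitely many such sets $N'$. In the rest of this section we assume $m\le 2n-3$.

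\heading{Patterns.}
A \emph{pattern} is a finite $\Delta$-complex $P$ in which each simplex $s$ has a \emph{label} $c(s)$, a simplex of $X$ not contained in $A$. We require that
$$c(t)\subseteq c(s)\ \text{ if $t$ is a face of $s$},\qquad \dim c(s)\ge n+\dim s .$$
A subdivision of a pattern is again a pattern: each new simplex gets the label of the old simplex that contains its interior.

A \emph{realization} of $P$ is a PL embedding into $X$ that sends each open simplex $s$ into the interior of $c(s)$, together with a subdivision $K$ of $X$ in which a subdivision of $P$ is a full subcomplex. Let $N(P)$ be the union of the open stars in $K$ of the vertices of this subcomplex. It is a test set, and its components correspond to those of $P$.

\begin{lemma}\label{l:realize}
\begin{enumerate}
\item[(1)] Every pattern has a realization, and one can be computed.
\item[(2)] Let $N$ be a test set that is a union of open simplices of dimension at least $n$ of a subdivision $K$. Then $N=N(P)$ for a realized pattern $P$.
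\end{enumerate}
\end{lemma}
\begin{proof}
(1) After two barycentric subdivisions, $P$ is a simplicial complex in which the label of a simplex is the largest of the labels of its vertices. Send each vertex to a generic rational point in the interior of its label, and extend linearly. Each open simplex then goes into the interior of its label.

Take two simplices, and list their vertices by increasing dimension of the label. Each of the two has at most $i+1$ vertices with labels of dimension at most $n+i$. So a vertex whose label has dimension $n+i$ has at most $2i+1$ predecessors. Their affine hull has dimension at most $2i$, and $2i<n+i$ because $i\le m-n<n$. Hence the listed points are affinely independent, and the map is an embedding.

(2) Let $P$ be the full subcomplex of the barycentric subdivision of $K$ spanned by the barycentres that lie in $N$. Label a chain $s_0\subset\dots\subset s_k$ by the smallest simplex of $X$ containing $s_k$. This label has dimension at least $n+k$.
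\end{proof}

The next step expresses the vanishing of a homology class on $N(P)$ by data on the abstract pattern. Let $\bD$ be a spectrum, and let $\cF(Y)$ be a functorial model of $\Omega^{\infty+n}(\bD\wedge Y)$. For a polyhedral open set $V$ put $\cF_V:=\cF(X/(X\sm V))$, so that $\pi_i\cF_V=\bD_{n+i}(X,X\sm V)$. An inclusion $V'\subseteq V$ induces a map $\cF_V\to\cF_{V'}$.

Represent a class $x\in\bD_n(X,A)$ by a point of $\cF_{X\sm A}$. For a simplex $\sigma\not\subseteq A$ with open star $O_\sigma$, let $\Omega_\sigma$ be the space of paths in $\cF_{O_\sigma}$ from the image of $x$ to the base point. For $\sigma\subseteq\sigma'$ there is a map $\Omega_\sigma\to\Omega_{\sigma'}$. An \emph{$x$-trivialization} of a pattern $P$ is a family of maps
$$u_s\colon\Delta^{\dim s}\to\Omega_{c(s)}\qquad(s\text{ a simplex of }P)$$
such that the restriction of $u_s$ to each face $t$ is $u_t$ followed by $\Omega_{c(t)}\to\Omega_{c(s)}$. Trivializations pull back along maps of $\Delta$-complexes that preserve labels.

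\begin{lemma}\label{l:triv}
For a realized pattern $P$, the class $x$ maps to zero in $\bD_n(X,X\sm N(P))$ if and only if $P$ has an $x$-trivialization.
\end{lemma}
\begin{proof}
Trivializations of $P$ and of a subdivision correspond to each other by restriction and gluing. So we may assume that $P$ itself is a full subcomplex of $K$. Let $O'_s$ be the open star of $s$ in $K$.

The open stars of the vertices of $P$ cover $N(P)$. By fullness, their nonempty intersections are exactly the sets $O'_s$ with $s\in P$. For polyhedral open sets $V$ and $V'$, the space $\cF_{V\cup V'}$ is the homotopy pullback of $\cF_V\to\cF_{V\cap V'}\leftarrow\cF_{V'}$, by excision. Induction on the number of vertices gives
$$\cF_{N(P)}\simeq\holim_{s\in P}\cF_{O'_s}.$$

We have $O'_s\subseteq O_{c(s)}$. The complements of both sets are deformation retracts of $X\sm\{y\}$, for an interior point $y$ of $s$. So $\cF_{O_{c(s)}}\to\cF_{O'_s}$ is a weak equivalence. It follows that $x$ vanishes on $N(P)$ if and only if its image in $\holim_s\cF_{O_{c(s)}}$ lies in the component of the base point.

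A homotopy limit over the face poset of a simplicial complex is the space of compatible families of maps defined on its simplices \cite[Chapter XI]{BK}. In this model, a path from the image of $x$ to the base point is exactly an $x$-trivialization.
\end{proof}

We apply this to Brown--Comenetz duals \cite{BC}. For every spectrum $\bE$ there is a spectrum $I\bE$ with natural isomorphisms
$$(I\bE)_i(Y,Y')\cong\Hom\big(\bE^i(Y,Y'),\Q/\Z\big)$$
for finite pairs. We also use that a subgroup of $G$ is the intersection of the kernels of the characters $G\to\Q/\Z$ that vanish on it.

\begin{lemma}\label{l:monotone}
If there is a label-preserving map $P\to P'$ between realized patterns, then $\iota\,\pi^n_c(N(P))\subseteq\iota\,\pi^n_c(N(P'))$.
\end{lemma}
\begin{proof}
Let $\bD$ be the dual of the sphere spectrum, so that a character $\omega$ of $G$ is a class in $\bD_n(X,A)$. By Lemma~\ref{l:triv}, $\omega$ vanishes on $\iota\,\pi^n_c(N(P'))$ if and only if $P'$ has an $\omega$-trivialization. In that case $P$ has one too, so $\omega$ vanishes on $\iota\,\pi^n_c(N(P))$.
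\end{proof}

\heading{Bounding the size of a pattern.}
Let $\nu$ be the number of simplices of $X$. Let $b$ be the $\nu$-th power of the largest order of the stable stems $\pi^s_1,\dots,\pi^s_m$; it is computable \cite{Brown}. Put
$$\kappa_0=b\nu,\qquad\kappa_k=b\nu\,\kappa_{k-1}^{\,k+1},\qquad\kappa=\kappa_0+\dots+\kappa_{m-n}.$$
Up to isomorphism, there are finitely many patterns with at most $\kappa$ simplices. Compute one realization of each. The resulting test sets form our list.

\begin{proof}[Proof of Theorem B, part (2)]
Let $N$ be a test set, $\iota(\lambda)=\alpha$ and $\beta\notin S(N,\lambda)$. We must find $N'$ in the list and $\lambda'$ with $\iota(\lambda')=\alpha$ and $\beta\notin S(N',\lambda')$. Fix a character $\chi$ of $G$ that vanishes on $S(N,\lambda)$ but not on $\beta$.

\heading{Step 1: passing to a pattern.}
Take a subdivision $K$ in which $X\sm N$ is a full subcomplex. The class $\lambda$ lifts to $\pi^n_c(N\sm K^{(n-1)})$. Replacing $N$ by $N\sm K^{(n-1)}$ and $\lambda$ by a lift does not enlarge $T(N)$. By Lemma~\ref{l:connected}, it splits only the components inside isolated simplices, and their classes lie in $T(N)$. So $S(N,\lambda)$ does not grow. By Lemma~\ref{l:realize}\,(2) we may therefore assume that $N=N(P)$.

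Let $\bE$ be the fibre of the Hurewicz map from the sphere spectrum to $H\Z$, and let $\bD=I\bE$. The composition of $\bE^n(X,A)\to G$ with $\chi$ is a class $x\in\bD_n(X,A)$. For any test set $V$, the kernel of $h$ on $\pi^n_c(V)$ is the image of $\bE^n(X,X\sm V)$. Hence $x$ maps to zero in $\bD_n(X,X\sm V)$ if and only if $\chi$ vanishes on $\iota(\ker h)$. By Lemma~\ref{l:triv}, $P$ has an $x$-trivialization $u$.

\heading{Step 2: compressing the pattern.}
If $\Omega_\sigma$ is nonempty, then $\pi_i\Omega_\sigma$ is in bijection with the dual of $\bE^{n+i+1}(X,X\sm O_\sigma)$. The homotopy groups of $\bE$ are the positive stable stems. Counting simplices shows that this set has at most $b$ elements. Thus a map $\partial\Delta^k\to\Omega_\sigma$ has at most $b$ extensions to $\Delta^k$, up to homotopy relative to the boundary.

We construct a pattern $P'$ with at most $\kappa_k$ simplices of dimension $k$, an $x$-trivialization of $P'$, and a label-preserving surjection $P\to P'$. Suppose that this has been done on the $(k-1)$-skeleta, and that $u$ is the pulled-back trivialization there. Call two $k$-simplices $s,s'$ of $P$ equivalent if
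\begin{itemize}
\item they have the same label,
\item their $i$-th faces have the same image in $P'$ for every $i$, and
\item the maps $u_s$ and $u_{s'}$, which then agree on the boundary, are homotopic relative to it.
\end{itemize}
There are at most $\kappa_k$ equivalence classes. Add one $k$-simplex to $P'$ for each. Deform the maps $u_s$, relative to their boundaries, until they coincide within each class. Extend the deformation over the higher simplices of $P$ by the homotopy extension property. This completes the inductive step. Since $\dim P\le m-n$, the pattern $P'$ has at most $\kappa$ simplices.

\heading{Step 3: comparing the groups.}
Let $N'=N(P')$ be the member of the list that realizes $P'$. By Lemma~\ref{l:triv}, $\chi$ vanishes on the subgroup $\iota(\ker h)$ of $T(N')$. An isolated simplex that meets $N'$ is a label of $P'$, hence of $P$, and so it meets $N$. Therefore $\chi$ vanishes on all of $T(N')$.

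Each component $P_j$ of $P$ maps to a component $P'_{k(j)}$ of $P'$. By Lemma~\ref{l:monotone}, there are classes $\lambda'_k\in\pi^n_c(N(P'_k))$ with
$$\iota(\lambda'_k)=\sum_{j:\,k(j)=k}\iota(\lambda_j).$$
Put $\lambda'=\sum\lambda'_k$. Then $\iota(\lambda')=\alpha$, and $\chi$ vanishes on $S(N',\lambda')$. Hence $\beta\notin S(N',\lambda')$.
\end{proof}

\section{Proof of Theorem C}
\heading{The algorithm.}
We use two external results.
\begin{itemize}
\item For finite simplicial pairs $(K,L)$ of dimension at most $2n-2$, one can compute the groups $[K/L,S^n]$, the classes of simplicial maps, and the induced homomorphisms \cite{post}; see also \cite[Proposition 6.1]{FK}.
\item It is decidable whether a first-order sentence about valued fields holds in $\Q_p$ for every prime $p$ (Ax \cite{Ax}).
\end{itemize}

\begin{proof}[Proof of Theorem C, part (1)]
By Lemma~\ref{l:criterion}, the union of the members of $\Zr(f)$ is $X\sm A$. So we first test whether $f$ and $g$ have the same semialgebraic set $A$, and answer no if they do not. Otherwise we compute a semialgebraic triangulation of $(X,A)$ \cite{BPR}. We find simplicial approximations of $\bar f$ and $\bar g$ by subdividing until the star condition holds. It remains to decide whether $\Zr(f)\subseteq\Zr(g)$; the other inclusion is symmetric.

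Let $n=1$. The inclusion fails if and only if the boundary of some component of $X\sm A$ contains two points at which $f$ has equal signs and $g$ has opposite signs. Indeed, given such points, join them by an arc through the component. Then $\bar f$ extends over a neighbourhood of the union of $A$ and the arc, and $\bar g$ does not. Conversely, let $\bar f$ extend over an open set $U\supseteq A$ over which $\bar g$ does not. A PL path in $U$ joins two points of $A$ where $g$ has opposite signs, and a piece of it between consecutive visits to $A$ gives the two points. The condition is a finite check.

Let $n\ge2$. By Theorem B, we must decide for each $N$ in a finite list whether
\begin{equation}\label{e:forall}
\alpha_g\in S(N,\lambda)\quad\text{for all }\lambda\in\pi^n_c(N)\text{ with }\iota(\lambda)=\alpha_f .
\end{equation}
All the groups and maps involved are computable. In particular, $\ker h$ is the kernel of the restriction to the relative $n$-skeleton. If no $\lambda$ exists, (\ref{e:forall}) holds. Otherwise the classes $\lambda$ form a coset of $\ker\iota$, which we parametrize affinely by $t\in\Z^d$. Choose a presentation of $G/T(N)$. Then (\ref{e:forall}) says that a linear system $M(t)y=v$ has an integer solution $y$ for every $t\in\Z^d$. Here $v$ is an integer vector, and the entries of $M(t)$ are affine functions of $t$ with integer coefficients.

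By the Smith normal form, a linear system is solvable over $\Z$ if and only if it is solvable over the $p$-adic integers $\Z_p$ for all $p$. The set of $t\in\Z_p^d$ for which our system is solvable over $\Z_p$ is compact, and $\Z^d$ is dense in $\Z_p^d$. So (\ref{e:forall}) holds if and only if the sentence
$$\forall t\ \exists y:\ M(t)y=v$$
is true in $\Z_p$ for every prime $p$. This is decidable by Ax's theorem.
\end{proof}

\heading{Undecidability.}
Let $(X,A)$ be a finite simplicial pair with $A$ full, and let $\varphi$ be a simplicial map from $A$ to the unit sphere of the $\ell_1$ norm. Extend $\varphi$ simplexwise linearly, with value $0$ at the remaining vertices. The resulting map $f$ has $\{|f|\ge1\}=A$ and $\bar f=\varphi$. For $r=1$, its family $\Zr(f)$ is
$$\mathcal Z(\varphi):=\{Z\subseteq X\sm A\text{ closed}\mid\varphi\text{ extends over }X\sm Z\}.$$
So it suffices to prove that the equality $\mathcal Z(\varphi)=\mathcal Z(\psi)$ is undecidable.

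If $\psi$ is constant, the equality holds exactly when $\varphi$ extends over $X$. For odd $n\ge3$ and $\dim X=2n-2$, this is undecidable by \cite[Theorem 1.1]{ext-hard}.

Now let $n\ge4$ be even. Choose $k\in\{2,4\}$ so that $4$ divides $n+k$, and put $m=2n+k$. For every $j\ge1$, the group $\pi_{4j+2}(S^3)$ contains an element of order $3$ that is stably nontrivial, namely Toda's $\alpha_j$ \cite{Toda,AdamsJ,Gray}. Suspending the one with $4j=n+k$, we get a stably nontrivial class
$$\theta\in\pi_{m-2}(S^{n-1})\quad\text{of order }3 .$$

Consider systems in integer unknowns $x_{i1},\dots,x_{i4}$, $1\le i\le s$, of the form
\begin{equation}\label{e:system}
x_{i1}x_{i2}+x_{i3}x_{i4}=0\ \ (1\le i\le s),\qquad \ell_0(x)=1,\qquad \ell_1(x)=\dots=\ell_l(x)=0,
\end{equation}
where the $\ell_j$ are integer linear forms. Their solvability is undecidable by Matiyasevich's theorem \cite{Mat}. Indeed, every Diophantine equation reduces to equations $u+v=w$, $uv=w$ and a single equation $u_0=1$. The equation $uv=w$ can be written as $uv+(-w)u_0=0$, and linear equations identify the copies of an unknown.

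\heading{The construction.}
Let $M_i=(S^n\times S^n)\,\#\,(S^n\times S^n)$, and let $M$ be the connected sum of the manifolds $M_i\times S^k$, $1\le i\le s$. It is a closed, simply connected, stably parallelizable $m$-manifold. The four spheres of $M_i$ give classes $e_{i1},\dots,e_{i4}\in H_n(M)$.

Since $m>2n$, the classes $\ell_0(e),\dots,\ell_l(e)$ are represented by disjoint embedded spheres with trivial normal bundles. Let $W_0,\dots,W_l\cong S^n\times D^{m-n}$ be disjoint tubular neighbourhoods of them. Let $X$ be the complement of their interiors. It is simply connected.

Cut $S^n$ into a lower cap, a band $S^{n-1}\times I$, and an upper cap. This cuts $\partial W_0=S^n\times S^{m-n-1}$ into three connected parts
$$Y_-,\qquad C\times I,\qquad Y_+,\qquad\text{where } C=S^{n-1}\times S^{m-n-1}.$$
Put $Y=Y_-\cup Y_+$ and $A=(C\times I)\cup\partial W_1\cup\dots\cup\partial W_l$, so that $\partial X=A\cup Y$.

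Let $\varphi\colon A\to S^{n-1}$ be the projection on $C\times I$ and constant on the other components. Fix a small $(m-2)$-ball $\Delta\subset C$. Modify the projection $C\to S^{n-1}$ inside $\Delta$ by pinching off a sphere $S^{m-2}$ and mapping it by $\theta$. Doing so on each slice of $C\times I$ turns $\varphi$ into a map $\psi$, equal to $\varphi$ outside $\Delta\times I$.

These data can be computed from (\ref{e:system}). The manifold $M$ has an explicit triangulation. The PL embeddings of the $W_j$ with cores in the given homology classes, and the simplicial approximations of $\varphi$ and $\psi$, exist and can be found by exhaustive search.

Call a closed set $Z\subseteq X\sm A$ \emph{spanning} if $Y_-$ and $Y_+$ lie in the same component of $Y\cup Z$.

\begin{lemma}\label{l:spanning}
A spanning set belongs to $\mathcal Z(\varphi)$ if and only if it belongs to $\mathcal Z(\psi)$.
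\end{lemma}
\begin{proof}
Let $Z$ be spanning and $U=X\sm Z$. Use coefficients in $\Z/3$. Lefschetz duality identifies the map $H_{m-1}(U,A)\to H_{m-1}(X,A)$ with $\check H^1(X,Y\cup Z)\to H^1(X,Y)$. Since $H^1(X)=0$, the latter is the restriction of locally constant functions, modulo constants, from $Y\cup Z$ to $Y$. It is zero because $Z$ is spanning. Dually, $H^{m-1}(X,A)\to H^{m-1}(U,A)$ is zero. By naturality of the coboundary, every class in $H^{m-2}(A;\Z/3)$ extends over $U$.

The maps $\varphi$ and $\psi$ agree on the $(m-3)$-skeleton of a product cell structure on $A$. Their difference cocycle takes values in the subgroup $\Z/3$ generated by $\theta$. It therefore extends to a cocycle on $U$. Take an extension of one of the two maps over $U$, and change it on the $(m-2)$-cells by this cocycle. We obtain an extension of the other map over the $(m-1)$-skeleton of $U$.

The last obstruction lies in $H^m(U,A;\pi_{m-1}(S^{n-1}))$. Since $Z\neq\emptyset$ and $X$ is connected, every component of the $m$-manifold $U$ is noncompact. So this group vanishes.
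\end{proof}

\begin{lemma}\label{l:solution}
If $\mathcal Z(\varphi)\cup\mathcal Z(\psi)$ contains a set that is not spanning, then (\ref{e:system}) has a solution.
\end{lemma}
\begin{proof}
Let $Z$ be such a set, and let $F\colon X\to\R^n$ extend $\varphi$ or $\psi$ and have zero set $Z$. In a compact Hausdorff space, distinct components are separated by a clopen set. So there is a function $t\colon X\to\R$ that takes only the values $\pm1$ on $Y\cup Z$ and equals $\pm1$ on $Y_\pm$.

The map $(F,t)\colon X\to\R^{n+1}\sm\{0\}\simeq S^n$ is null-homotopic on $\partial W_j$ for $j\ge1$. On $\partial W_0$, outside the ball $\Delta\times I$, it is homotopic along straight lines to the projection onto $S^n$. So it extends over $W_1,\dots,W_l$, and over $W_0$ minus an $m$-ball adjacent to $\Delta\times I$. We get a map to $S^n$ from $M$ minus a ball. It has degree $1$ on the core of $W_0$ and degree $0$ on the other cores.

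Since $m>2n$, the generator of $H^n(S^n)$ pulls back to a class $v\in H^n(M)$ with $v^2=0$. Put $x_{ij}=v(e_{ij})$. The linear equations hold by the statement about degrees. As $n$ is even, the value of $v^2$ on $M_i$ is $2(x_{i1}x_{i2}+x_{i3}x_{i4})$. So the quadratic equations hold too.
\end{proof}

\begin{lemma}\label{l:separate}
If (\ref{e:system}) has a solution, then $\mathcal Z(\varphi)\not\subseteq\mathcal Z(\psi)$.
\end{lemma}
\begin{proof}
The top cell of $M_i$ is attached to a wedge of four spheres by the sum of Whitehead products $[e_{i1},e_{i2}]+[e_{i3},e_{i4}]$. So a solution gives maps $M_i\to S^n$ with degrees $x_{ij}$ on these spheres. The composition
$$M\to\bigvee_i(M_i\times S^k)\to\bigvee_i M_i\to S^n$$
has degree $1$ on the core of $W_0$ and degree $0$ on the other cores. After a homotopy it is the projection on $W_0$. On each other $W_j$ we can make it the constant value of $\varphi$, viewed as a point of the equator. Write its restriction to $X$ as $(F,t)\colon X\to S^n\subset\R^n\times\R$. Then $Z:=F^{-1}(0)$ belongs to $\mathcal Z(\varphi)$, and $t=\pm1$ on $Z$.

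Choose a generic PL function on $X$ that has the sign of $t$ on $Z\cup\partial W_0$ and is positive on the other boundary components. Its zero set is a compact bicollared hypersurface $\Sigma\subset X\sm Z$. The boundary of $\Sigma$ is the middle slice of $C\times I$, which we identify with $C$.

Since $M$ is stably parallelizable, there is a stable map $S^m\to M_+$ of degree one. Collapsing onto the bicollar of $\Sigma$ gives a class in $\pi^s_{m-1}(\Sigma,C)$. Its boundary $[C]\in\pi^s_{m-2}(C_+)$ has degree $\pm1$ and vanishes in $\pi^s_{m-2}(\Sigma_+)$. So every map $C\to S^{n-1}$ that extends over $\Sigma$ evaluates to zero on $[C]$, in the stable stem $\pi^s_{m-n-1}$.

This applies to $\varphi|_C$. In stable cohomotopy, $\psi|_C-\varphi|_C$ is the collapse $C\to S^{m-2}$ followed by $\theta$. Hence $\psi|_C$ evaluates to $\pm\theta\ne0$. It does not extend over $\Sigma$, and so $Z\notin\mathcal Z(\psi)$.
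\end{proof}

\begin{proof}[Proof of Theorem C, part (2), for even $n$]
If (\ref{e:system}) has no solution, then all members of $\mathcal Z(\varphi)\cup\mathcal Z(\psi)$ are spanning by Lemma~\ref{l:solution}. The two families are then equal by Lemma~\ref{l:spanning}. If it has a solution, they differ by Lemma~\ref{l:separate}. Since $\dim X=2n+k\le 2n+4$, an algorithm for $\mathrm{EQ}(2n+4,n)$ would decide the solvability of (\ref{e:system}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Adams} J.~F. Adams, On the non-existence of elements of Hopf invariant one, \emph{Ann. of Math.} 72 (1960).
\bibitem{AdamsJ} J.~F. Adams, On the groups $J(X)$, IV, \emph{Topology} 5 (1966).
\bibitem{Ax} J. Ax, The elementary theory of finite fields, \emph{Ann. of Math.} 88 (1968), 239--271.
\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
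\bibitem{BK} A.~K. Bousfield, D.~M. Kan, \emph{Homotopy Limits, Completions and Localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem{Brown} E.~H. Brown, Finite computability of Postnikov complexes, \emph{Ann. of Math.} 65 (1957), 1--20.
\bibitem{BC} E.~H. Brown, M. Comenetz, Pontrjagin duality for generalized homology and cohomology theories, \emph{Amer. J. Math.} 98 (1976).
\bibitem{post} M. \v Cadek, M. Kr\v c\'al, J. Matou\v sek, F. Sergeraert, L. Vok\v r\'inek, U. Wagner, Computing all maps into a sphere, \emph{J. ACM} 61 (2014).
\bibitem{ext-hard} M. \v Cadek, M. Kr\v c\'al, J. Matou\v sek, L. Vok\v r\'inek, U. Wagner, Extendability of continuous maps is undecidable, \emph{Discrete Comput. Geom.} 51 (2014); arXiv:1302.2370.
\bibitem{EMP} H. Edelsbrunner, D. Morozov, A. Patel, Quantifying transversality by measuring the robustness of intersections, \emph{Found. Comput. Math.} 11 (2011).
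\bibitem{nondec} P. Franek, M. Kr\v c\'al, Robust satisfiability of systems of equations, \emph{J. ACM} 62 (2015).
\bibitem{well} P. Franek, M. Kr\v c\'al, On computability and triviality of well groups, \emph{Discrete Comput. Geom.} 56 (2016); arXiv:1501.03641.
\bibitem{FK} P. Franek, M. Kr\v c\'al, Persistence of zero sets, \emph{Homology Homotopy Appl.} 19 (2017); arXiv:1507.04310.
\bibitem{FKW} P. Franek, M. Kr\v c\'al, H. Wagner, Solving equations and optimization problems with uncertainty, \emph{J. Appl. Comput. Topol.} 1 (2018); arXiv:1607.06344.
\bibitem{Gray} B. Gray, On the sphere of origin of infinite families in the homotopy groups of spheres, \emph{Topology} 8 (1969).
\bibitem{James} I.~M. James, Reduced product spaces, \emph{Ann. of Math.} 62 (1955).
\bibitem{Manin} F. Manin, Rational homotopy type and computability, arXiv:2007.10632.
\bibitem{MS} S. Marde\v si\'c, J. Segal, \emph{Shape Theory}, North-Holland, 1982.
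\bibitem{Mat} Yu.~V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{Steenrod} N.~E. Steenrod, Regular cycles of compact metric spaces, \emph{Ann. of Math.} 41 (1940).
\bibitem{Toda} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Princeton University Press, 1962.
\bibitem{Vok} L. Vok\v r\'inek, Decidability of the extension problem for maps into odd-dimensional spheres, arXiv:1401.3758.
\end{thebibliography}
\end{document}
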